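\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=4pt

\title[Moments of the binary-ternary Boltzmann equation]{A short proof of moment estimates and well-posedness for the binary-ternary Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ampatzoglou, Gamba, Pavlovi\'c and Taskovi\'c proved that the homogeneous binary-ternary Boltzmann equation generates and propagates polynomial and exponential moments, and that it is globally well-posed. We give a short, self-contained proof of all three results, for the same kernels and the same solutions. Every moment bound comes from one inequality for weights $\jp v^2\Phi(\jp v)$ with $\Phi$ nondecreasing, which treats binary and ternary collisions together. Neither sharp Povzner constants nor a summation of polynomial moments is needed.
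\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spatially homogeneous binary-ternary Boltzmann equation
\begin{equation}\label{eq}
\partial_tf=Q[f]:=Q_2[f]+Q_3[f],\qquad f(0)=f_0,
\end{equation}
describes a gas whose particles collide in pairs and in triples. The unknown $f(t,v)\ge0$ is a density in the velocity $v\in\R^d$, $d\ge2$. The ternary operator is due to Ampatzoglou and Pavlovi\'c \cite{AP}. The rates of the two kinds of collision grow like the relative speed to the powers $\gamma_2,\gamma_3\in[0,2]$, and we assume that $\gamma:=\max\{\gamma_2,\gamma_3\}>0$. The high-velocity tail of $f$ is measured by the polynomial and exponential moments
\[
m_q[f]=\int_{\R^d} f\jp v^q\,dv,\qquad \int_{\R^d} f\,e^{z\jp v^s}\,dv,\qquad\text{where }\jp v=\sqrt{1+|v|^2}.
\]
A moment is \emph{generated} if finite mass and energy make it finite at positive times. It is \emph{propagated} if it stays bounded whenever it is finite initially, possibly with a smaller rate $z$.

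For the binary equation with cutoff hard potentials, the theory of polynomial moments goes back to Povzner \cite{Po}, Elmroth \cite{El}, Desvillettes \cite{De}, Wennberg \cite{We}, and Mischler and Wennberg \cite{MW}. Bobylev \cite{Bo} proved the propagation of Gaussian moments by summing polynomial ones, and his method was developed in \cite{BGP,Mo,LM}. Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM} simplified it by deriving one differential inequality for the partial sums of the exponential series. Theirs is the simplest proof known to us; see \cite{Fo} for its adaptation to kernels without cutoff.

Ampatzoglou, Gamba, Pavlovi\'c and Taskovi\'c \cite{AGPT} extended this theory to \eqref{eq}. They showed that all polynomial moments, and the exponential moment of order $\gamma$, are generated. They also showed that polynomial moments and exponential moments of order $s\in(0,2]$ are propagated, and that \eqref{eq} is well-posed. Their argument has five stages:
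\begin{enumerate}
\item binary and ternary Povzner inequalities, with constants that tend to zero as the order grows;
\item a modified gain-loss decomposition, which shows that moments are finite;
\item Bernoulli differential inequalities for polynomial moments;
\item summation of these moments as in \cite{ACGM}, with binomial and trinomial convolution estimates;
\item an existence theorem for ODEs in Banach spaces, followed by an approximation of the initial data.
\end{enumerate}

The purpose of this paper is to prove the same theorems without this machinery. We estimate directly
\[
F=\int_{\R^d} f\,\jp v^2\,\Phi(\jp v)\,dv,\qquad \Phi(r)\approx e^{zr^s}.
\]
The factor $\jp v^2$ helps in three ways.
\begin{itemize}
\item Since energy is conserved, the change of the weight in a collision is controlled by the largest speed before and after it. The only geometric fact we then need is that a fast particle meeting slow ones shares a fixed part of its energy with positive probability (Lemma \ref{slow}).
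\item Since $s\le2$, we have $\int f(\Phi-1)\,dv\le zF$. The highest-order gain term therefore carries the small factor $z$, and \emph{any} fixed amount of dissipation absorbs it (Proposition \ref{barrier}). In \cite{ACGM,AGPT} the small factor is a Povzner constant of high order, which is why the exponential is expanded in a series there.
\item The resulting generation estimate contains the polynomial bounds $m_q\le K_q\max\{1,t^{(2-q)/\gamma}\}$, so these need no separate proof.
\end{itemize}
We have not found this argument in the literature, even for the binary equation. Its other ingredients are known. The slowing of fast particles by slow ones is the usual intuition behind Povzner inequalities, and submultiplicativity of exponential weights is a standard tool, as in \cite{ACG}. The continuity argument with a time-dependent rate comes from \cite{ACGM}, and a rate of the form $a(1-e^{-t})$ appears in \cite{LM}. Finiteness of moments is obtained by truncation and induction, as in \cite{De,MW,AGPT}. For well-posedness we truncate the kernel as Arkeryd did \cite{Ar}, use the integral form of Wild \cite{Wi}, and apply the weighted $L^1$ cancellation of Di Blasio \cite{DB}, whose ternary version is in \cite{AGPT}. No result from these papers is used without proof.

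\subsection*{Organization of the paper}
Section \ref{s:notation} describes the model and states the theorems. Sections \ref{s:angular} and \ref{s:operator} contain the geometric lemma and the basic inequality. Section \ref{s:poly} shows that polynomial moments are finite, Section \ref{s:exp} proves the two moment theorems, and Section \ref{s:wp} proves well-posedness.

\section{Notation and main results}\label{s:notation}

\subsection{Vocabulary}
We write $L^1_k$ for the space with norm $\|f\|_{L^1_k}=\int|f|\jp v^k\,dv$.

Let $n\in\{2,3\}$. A collision of $n$ particles is described by the velocities $V=(v_0,\dots,v_{n-1})\in\R^{nd}$ and an impact direction $\omega=(\omega_1,\dots,\omega_{n-1})\in\mathbb S^{(n-1)d-1}$. Put $u=(v_1-v_0,\dots,v_{n-1}-v_0)$. The outgoing velocities $V'$ are
\begin{equation}\label{law}
v_0'=v_0+\lambda\sum_{j\ge1}\omega_j,\qquad v_j'=v_j-\lambda\omega_j\quad(j\ge1),\qquad
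\lambda=\begin{cases}u\cdot\omega,&n=2,\\[2pt] \dfrac{u\cdot\omega}{1+\omega_1\cdot\omega_2},&n=3.\end{cases}
\end{equation}
In both cases $V\mapsto V'$ is the orthogonal reflection of $\R^{nd}$ along the vector $(-\sum_j\omega_j,\omega_1,\dots,\omega_{n-1})$. Hence it is a measure-preserving involution, it conserves momentum and energy, and it changes the sign of $u\cdot\omega$. We set
\[
\rho=\max_i\jp{v_i},\qquad\rho'=\max_i\jp{v_i'},\qquad E=\sum_i\jp{v_i}^2=\sum_i\jp{v_i'}^2,
\]
so that
\begin{equation}\label{rho}
\max\{\rho,\rho'\}\le\sqrt E\le\sqrt3\,\rho.
\end{equation}

The kernels are those of \cite{AGPT}:
\[
B_2(V,\omega)=|u|^{\gamma_2}\,b_2\Big(\frac{u}{|u|}\cdot\omega\Big),\qquad
B_3(V,\omega)=|\tilde u|^{\gamma_3-\theta_3}\,|u\cdot\omega|^{\theta_3}\,\phi(\omega_1\cdot\omega_2).
\]
Here $|\tilde u|^2=\sum_{i<j}|v_i-v_j|^2$ and $\theta_3\ge0$. The function $\phi\ge0$ is bounded. The function $b_2\ge0$ is even, and $\omega\mapsto b_2(\xi\cdot\omega)$ is integrable on $\mathbb S^{d-1}$ for a unit vector $\xi$. We fix an index $n_*$ with $\gamma_{n_*}=\gamma>0$ and assume, as is implicit in \cite{AGPT}, that $B_{n_*}$ does not vanish almost everywhere. Since $|\tilde u|^2=3\sum|v_i|^2-|\sum v_i|^2$ is conserved and $|u\cdot\omega|\le|\tilde u|$, we have
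\begin{equation}\label{kernel}
B_n(V',\omega)=B_n(V,\omega),\qquad\int B_n(V,\omega)\,d\omega\le C\rho^\gamma .
\end{equation}

With $f^{\otimes n}(V)=\prod_if(v_i)$, the collision operators are
\[
Q_n[f](v)=\sum_{i=0}^{n-1}\iint B_n(V,\omega)\big(f^{\otimes n}(V')-f^{\otimes n}(V)\big)\Big|_{v_i=v}\,d\omega\prod_{j\ne i}dv_j .
\]
For $n=2$ the two terms of the sum are equal. For $n=3$ the term $i=0$ is the central collision of \cite{AGPT}, and the other two are the adjacent ones.

\subsection{Weak form of the collisional operators}
Let $k\ge0$, $f\in L^1_{k+\gamma}$ and $|\psi|\le C\jp v^k$. The change of variables $V\mapsto V'$ gives
\begin{equation}\label{weak}
\int Q[f]\,\psi\,dv=\sum_{n=2,3}\iint B_n\,f^{\otimes n}\,\Delta\psi\,d\omega\,dV,\qquad\Delta\psi:=\sum_i\big(\psi(v_i')-\psi(v_i)\big).
\end{equation}
The integrals converge absolutely by \eqref{rho} and \eqref{kernel}. This is the weak form of \cite{AGPT}, with its constant prefactors absorbed into $b_2$ and $\phi$. In the same way,
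\begin{equation}\label{lip}
\|Q[f]-Q[g]\|_{L^1_k}\le C_k\sum_{n=2,3}\int\rho^{k+\gamma}\,|f^{\otimes n}-g^{\otimes n}|\,dV .
\end{equation}
As $\rho\le\prod_i\jp{v_i}$, the map $Q:L^1_{k+\gamma}\to L^1_k$ is Lipschitz on bounded sets. Taking $g=0$ and using $\rho^{k+\gamma}\le\sum_i\jp{v_i}^{k+\gamma}$, we also get
\begin{equation}\label{tame}
\|Q[f]\|_{L^1_k}\le C_k\big(\|f\|_{L^1}+\|f\|_{L^1}^2\big)\|f\|_{L^1_{k+\gamma}} .
\end{equation}

\subsection{Definition of solutions and conservation laws}

\begin{definition}\label{def}
Let $T>0$ and $0\le f_0\in L^1_2$. A solution of \eqref{eq} on $[0,T]$ is a nonnegative function $f\in C([0,T],L^1_2)\cap L^1_{loc}((0,T),L^1_{2+\gamma})$ such that $f(t)=f_0+\int_0^tQ[f(\tau)]\,d\tau$ in $L^1$ for all $t\in[0,T]$.
\end{definition}

By \eqref{tame}, a solution satisfies $Q[f]\in L^1_{loc}((0,T),L^1_2)$. So if $|\psi|\le C\jp v^2$, then $t\mapsto\int f\psi\,dv$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T)$, with derivative \eqref{weak}. In particular, mass, momentum and energy are conserved. We write $m_q(t)=m_q[f(t)]$. The moments $m_0\le m_2$ are constant, and we exclude the trivial case $m_0=0$.

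The definition in \cite{AGPT} also requires the conservation laws and $f\in C^1((0,T],L^1_2)$. By the above and Proposition \ref{finite}, both are automatic, so the two notions of solution coincide.

\subsection{Main results}
The dimension and the kernels are fixed. Constants may depend on them and on $m_0,m_2$, but never on $T$. Any further dependence is indicated. The three theorems below are the main results of \cite{AGPT}.

\begin{theorem}[Polynomial moments]\label{Tpoly}
Let $f$ be a solution on $[0,T]$ and let $q>2$.
\begin{enumerate}
\item[(i)] There is a constant $K_q$ such that, for $0<t\le T$ and each $i\in\{2,3\}$ with $\gamma_i>0$,
\[
m_q(t)\le K_q\max\{1,t^{(2-q)/\gamma}\}\le K_q\max\{1,t^{(2-q)/\gamma_i}\}.
\]
\item[(ii)] If $m_q(0)<\infty$, then $\sup_{[0,T]}m_q\le M_q$, where $M_q$ depends on $q$ and $m_q(0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Exponential moments]\label{Texp}
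Let $f$ be a solution on $[0,T]$.
\begin{enumerate}
\item[(a)] There is a constant $a_1>0$ such that
\begin{equation}\label{gen}
\int f(t,v)\,\jp v^2\,e^{a_1\min\{1,t\}\jp v^\gamma}\,dv\le4m_2,\qquad0\le t\le T.
\end{equation}
\item[(b)] Let $s\in(0,2]$, and suppose that $\int f_0\,e^{a_0\jp v^s}dv<C_0$ for some $a_0,C_0>0$. There is $a>0$, depending on $s,a_0,C_0$, such that
\[
\sup_{t\in[0,T]}\int f(t,v)\,e^{a\jp v^s}\,dv\le2m_0<2C_0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Well-posedness]\label{Twp}
Let $T,\varepsilon>0$ and $0\le f_0\in L^1_{2+\varepsilon}$. Then \eqref{eq} has exactly one solution on $[0,T]$, and it belongs to $C^1((0,T],L^1_k)$ for every $k$.
\end{theorem}

\begin{remark}
In \cite{AGPT}, estimate \eqref{gen} appears without the factor $\jp v^2$, and the bound in (b) is $6C_0$. The statement of (b) there lists only the integrals of the angular kernels among the parameters of $a$. The rate constructed in its proof depends, like ours, on $s$ and on the kernels themselves, through the choice of a Povzner constant.
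\end{remark}

\section{Angular averaging estimate}\label{s:angular}

The following lemma is the only place where the geometry of a collision matters.

\begin{lemma}\label{slow}
Let $n=n_*$. There is $\delta\in(0,1)$, depending only on $B_n$, such that if $\jp{v_j}\le\delta\jp{v_0}$ for all $j\ge1$, then
\[
\int B_n(V,\omega)\,\one_{\{\rho'\le(1-\delta)\jp{v_0}\}}\,d\omega\ge\delta\jp{v_0}^\gamma .
\]
\end{lemma}

\begin{proof}
Otherwise, for each integer $k\ge2$ there is a configuration $V^k$ that violates the statement with $\delta=1/k$. Put $\ell_k=\jp{v_0^k}\ge k$. The kernel and the law \eqref{law} are invariant under a simultaneous rotation of all the $v_i$ and $\omega_j$. We may therefore assume that $v_0^k-v_1^k$ is a positive multiple of a fixed unit vector $\xi$. Then $V^k/\ell_k\to W:=(\xi,0,\dots,0)$, and for every $\omega$,
\[
\ell_k^{-\gamma}B_n(V^k,\omega)\to B_n(W,\omega),\qquad\ell_k^{-1}\rho'(V^k,\omega)\to\max_i|W_i'| .
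\]
The first limit holds for $n=2$ because the direction of $u$ is fixed, and for $n=3$ by continuity in $V$.

For almost every $\omega$, the unit vector $W'\in\R^{nd}$ has at least two nonzero components. Indeed, for $n=2$ its components are $\xi-(\xi\cdot\omega)\omega$ and $(\xi\cdot\omega)\omega$. For $n=3$ the last two are $\frac{\xi\cdot(\omega_1+\omega_2)}{1+\omega_1\cdot\omega_2}\,\omega_j$, $j=1,2$. Hence $\max_i|W_i'|<1$ almost everywhere, and Fatou's lemma gives
\[
\int B_n(W,\omega)\,d\omega\le\liminf_{k\to\infty}\ \ell_k^{-\gamma}\int B_n(V^k,\omega)\one_{\{\rho'\le(1-1/k)\ell_k\}}\,d\omega=0 .
\]
But $B_n(W,\omega)$ is $b_2(\xi\cdot\omega)$ if $n=2$, and a positive multiple of $|\xi\cdot(\omega_1+\omega_2)|^{\theta_3}\phi(\omega_1\cdot\omega_2)$ if $n=3$. So $B_n$ vanishes almost everywhere, a contradiction.
\end{proof}

\section{Collision operator estimate}\label{s:operator}

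Put $\mu=1-\delta$, and let $\Omega_n=\{V\in\R^{nd}:\jp{v_0}=\rho\}$ be the set where particle $0$ is the fastest. On $\Omega_n$ we write
\[
E=\rho^2+\sigma,\qquad\sigma=\sum_{j\ge1}\jp{v_j}^2\le2\rho^2 .
\]

\begin{proposition}\label{main}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, and put
\[
w(v)=\jp v^2\Phi(\jp v),\qquad G(V)=E\,\Phi(\sqrt E)-\rho^2\Phi(\rho).
\]
Suppose that $w=O(\jp v^k)$ for some $k\ge2$, and that $0\le f\in L^1_{k+\gamma}$. Then
\begin{equation}\label{basic}
\int Q[f]\,w\,dv\le C\sum_{n=2,3}\int_{\Omega_n}\rho^\gamma\,G\,f^{\otimes n}\,dV-c\int_{\jp v\ge r_0}f\,\jp v^{2+\gamma}\big(\Phi(\jp v)-\Phi(\mu\jp v)\big)\,dv .
\end{equation}
The positive constants $C,c,r_0$ do not depend on $\Phi$. They depend on $f$ only through a positive lower bound for $m_0$ and an upper bound for $m_2$.
\end{proposition}

\begin{proof}
Conservation of energy gives $\sum_iw(v_i')\le E\,\Phi(\rho')$, and clearly $\sum_iw(v_i)\ge\rho^2\Phi(\rho)$. Therefore
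\[
\Delta w\le G-H,\qquad H:=E\big(\Phi(\sqrt E)-\Phi(\rho')\big),
\]
and $G,H\ge0$ by \eqref{rho}. We insert this in \eqref{weak}. By \eqref{kernel} and the symmetry of $\rho^\gamma G$ in the velocities, the contribution of $G$ is at most the first term of \eqref{basic}.

Let $M=(2m_2/m_0)^{1/2}$ and $r_0=M/\delta$. In the contribution of $H$ we keep only $n=n_*$ and the collisions with
\begin{equation}\label{kept}
\jp{v_0}\ge r_0,\qquad\jp{v_j}\le M\quad(j\ge1),\qquad\rho'\le\mu\jp{v_0}.
\end{equation}
For these, $H\ge\jp{v_0}^2\big(\Phi(\jp{v_0})-\Phi(\mu\jp{v_0})\big)$. By Lemma \ref{slow}, the integral of $B_n$ over the admissible $\omega$ is at least $\delta\jp{v_0}^\gamma$. By Chebyshev's inequality, $\int_{\jp v\le M}f\,dv\ge m_0/2$. This gives the second term, with $c=\delta(m_0/2)^{n_*-1}$.
\end{proof}

\section{Finiteness and differentiability of polynomial moments}\label{s:poly}

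\begin{proposition}\label{finite}
Let $f$ be a solution on $[0,T]$. For $q>2$ and $0\le\tau\le t\le T$,
\begin{equation}\label{gain}
m_q(t)+c_q\int_\tau^tm_{q+\gamma}(t')\,dt'\le e^{C_q(t-\tau)}\,m_q(\tau),
\end{equation}
where $c_q,C_q>0$ depend on $f$ only as in Proposition \ref{main}. Moreover, $f\in C^1((0,T],L^1_k)$ for every $k$. If all moments of $f_0$ are finite, then $f\in C^1([0,T],L^1_k)$ for every $k$.
\end{proposition}

\begin{proof}
Take $\Phi(r)=\min\{r,L\}^{q-2}$ with $L\ge1$, and let $F=\int fw\,dv$. Since $\Phi$ is bounded, $w$ is an admissible test function. On $\Omega_n$ we have $\Phi(\sqrt E)\le(\sqrt E/\rho)^{q-2}\Phi(\rho)$, so
\[
G\le\rho^2\Phi(\rho)\big((1+\sigma/\rho^2)^{q/2}-1\big)\le C_q\,\sigma\,\Phi(\rho).
\]
As $\gamma\le2$, this gives $\rho^\gamma G\le C_q\,\sigma\,w(v_0)$. Thus the first term of \eqref{basic} is at most $C_qF$. For $r\le L$ we have $\Phi(r)-\Phi(\mu r)=(1-\mu^{q-2})r^{q-2}$. Finally, $\jp v^{q+\gamma}\le r_0^\gamma w(v)$ when $\jp v\le\min\{r_0,L\}$. Hence, for almost every $t$,
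\[
F'+c_q\int_{\jp v\le L}f\,\jp v^{q+\gamma}\,dv\le C_qF,
\]
with constants independent of $L$. Gronwall's lemma and monotone convergence as $L\to\infty$ give \eqref{gain}.

Suppose that $m_q$ is finite at almost every time, which is true for $q=2+\gamma$ by Definition \ref{def}. Then \eqref{gain} shows that $m_q$ is bounded on $[\tau,T]$ for each $\tau>0$, and that $m_{q+\gamma}$ is finite at almost every time. By induction, every moment is bounded on each such interval. The inequality $\|h\|_{L^1_k}^2\le\|h\|_{L^1}\|h\|_{L^1_{2k}}$ now shows that $f$ is continuous on $[\tau,T]$ in every $L^1_k$. By \eqref{lip} so is $Q[f]$, and therefore $f\in C^1([\tau,T],L^1_k)$. If all moments of $f_0$ are finite, we may take $\tau=0$.
\end{proof}

\section{Generation and propagation of moments}\label{s:exp}

Generation and propagation are two cases of one statement.

\begin{proposition}\label{barrier}
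For each $s\in(0,2]$ there is $\alpha_s>0$ with the following property. Let $f$ be a solution and $0\le\tau<T$, with $f\in C^1([\tau,T],L^1_k)$ for every $k$. Let $0<a\le\alpha_s$, and suppose that either
\[
z(t)=a,\qquad\text{or}\qquad s=\gamma\ \text{ and }\ z(t)=a(1-e^{\tau-t}).
\]
If $\int f(t,v)\jp v^2e^{z(t)\jp v^s}dv$ is less than $4m_2$ at $t=\tau$, then it is at most $4m_2$ for all $t\in[\tau,T]$.
\end{proposition}

\begin{proof}
For an integer $N\ge1$, let
\[
\Phi(r)=\Big(1+\frac{z(t)\,r^s}{N}\Big)^N\le e^{z(t)r^s},\qquad w=\jp v^2\Phi(\jp v),\qquad F(t)=\int fw\,dv .
\]
Then $F\in C^1([\tau,T])$ and $F(\tau)<4m_2$. We will choose $\alpha_s$, independently of $N$, so that $F'<0$ whenever $F=4m_2$. Then $F$ never reaches $4m_2$, and Fatou's lemma as $N\to\infty$ finishes the proof.

Fix a time at which $F=4m_2$. At this time $z>0$, since $z=0$ would give $F=m_2$. Put $\ell=z^{-1/s}\ge a^{-1/s}$, and take $\alpha_s\le r_0^{-s}$, so that $\ell\ge r_0$. We have $F'=\int f\,\partial_tw\,dv+\int Q[f]w\,dv$, and in both cases $\partial_tw\le a\jp v^\gamma w$. It remains to estimate the two terms of \eqref{basic}.

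\noindent\textbf{Bound on the gain.} On $\Omega_n$, let $P=\prod_{j\ge1}\Phi(\jp{v_j})\ge1$. Since $s\le2$, we have $E^{s/2}\le\sum_i\jp{v_i}^s$ and $\jp{v_j}^s\le\jp{v_j}^2$. Hence
\[
\Phi(\sqrt E)\le\Phi(\rho)\,P,\qquad P-1\le P\log P\le z\sigma P .
\]
Also $\sigma P\le2\prod_{j\ge1}w(v_j)$, because each $\jp{v_j}\ge1$. Therefore
\[
G\le\Phi(\rho)\big(\sigma P+\rho^2(P-1)\big)\le2\,\Phi(\rho)\,(1+a\rho^2)\prod_{j\ge1}w(v_j).
\]
As $\gamma\le2$, we have $\rho^\gamma\Phi(\rho)(1+a\rho^2)\le w(v_0)(1+a\jp{v_0}^\gamma)$. So the first term of \eqref{basic} is at most $C(F+F^2)\int fw\,(1+a\jp v^\gamma)\,dv$, where $F=4m_2$.

\noindent\textbf{Bound on the loss.} If $r\ge\ell$, then $y=zr^s\ge1$, and $Ny/(N+y)\ge1/2$. Thus
\[
\frac{\Phi(\mu r)}{\Phi(r)}=\Big(1-\frac{(1-\mu^s)\,y}{N+y}\Big)^N\le e^{-(1-\mu^s)/2}<1 .
\]

\noindent\textbf{Conclusion.} With constants $C,c_s>0$ independent of $N$ and $a$, we have shown that
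\[
F'\le C\int fw\,(1+a\jp v^\gamma)\,dv-c_s\int_{\jp v\ge\ell}fw\,\jp v^\gamma\,dv .
\]
Now $1+a\jp v^\gamma\le(a^{\gamma/s}+a)\max\{\ell,\jp v\}^\gamma$. Choose $\alpha_s$ so small that $C(\alpha_s^{\gamma/s}+\alpha_s)\le c_s/4$. Then
\[
F'\le\frac{c_s}4\,\ell^\gamma\Big(\int_{\jp v<\ell}fw\,dv-3\int_{\jp v\ge\ell}fw\,dv\Big).
\]
Where $\jp v<\ell$ we have $\Phi(\jp v)\le e<3$. So the first integral is less than $3m_2$, and the second is greater than $m_2$. Hence $F'<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texp}]
(a) The case $t=0$ is trivial, so let $0<\tau<t\le T$. By Proposition \ref{finite}, we may apply the second case of Proposition \ref{barrier} on $[\tau,T]$, with $a=\alpha_\gamma$. Its hypothesis holds because $z(\tau)=0$. Letting $\tau\to0$, we get
\[
\int f(t,v)\,\jp v^2e^{\alpha_\gamma(1-e^{-t})\jp v^\gamma}dv\le4m_2 .
\]
Since $1-e^{-t}\ge\frac12\min\{1,t\}$, this gives \eqref{gen} with $a_1=\alpha_\gamma/2$.

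(b) We use twice the convexity inequality $e^{\eta y}\le1+\eta e^y$, valid for $\eta\in[0,1]$. Put $K=C_0\sup_{r\ge1}r^2e^{-a_0r^s/2}$ and $\bar a=\eta a_0/2$, where $\eta=\min\{1,\,m_2/K,\,2\alpha_s/a_0\}$. Then $\bar a\le\alpha_s$, and
\[
\int f_0\,\jp v^2e^{\bar a\jp v^s}dv\le m_2+\eta K\le2m_2 .
\]
All moments of $f_0$ are finite. So Proposition \ref{finite} and the first case of Proposition \ref{barrier}, with $\tau=0$, give $\int f(t)\,e^{\bar a\jp v^s}dv\le4m_2$ on $[0,T]$. With $a=\bar a\,m_0/(4m_2)$, the convexity inequality yields
\[
\int f(t)\,e^{a\jp v^s}dv\le m_0+\frac{m_0}{4m_2}\cdot4m_2=2m_0<2C_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpoly}]
For all $z>0$ we have $\jp v^{q-2}\le C_q\,z^{(2-q)/\gamma}e^{z\jp v^\gamma}$. Taking $z=a_1\min\{1,t\}$ and using \eqref{gen} gives the first inequality in (i). The second holds because $\gamma_i\le\gamma$. For (ii), use \eqref{gain} when $t\le1$ and (i) when $t\ge1$. This gives $M_q=\max\{e^{C_q}m_q(0),K_q\}$.
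\end{proof}

\section{Global well-posedness}\label{s:wp}

Existence and uniqueness both follow from \eqref{gain} and a stability estimate.

\begin{lemma}\label{stab}
Let $f,g\in C([0,T],L^1_2)\cap L^1((0,T),L^1_{2+\gamma})$ be nonnegative, with mass at most $m_0$ at all times. Suppose that $h=f-g$ satisfies $h(t)=h(0)+\int_0^t(Q[f]-Q[g]+\mathcal R)\,d\tau$, where $\mathcal R\in L^1((0,T),L^1_2)$. Then
\[
\sup_{t\in[0,T]}\|h(t)\|_{L^1_2}\le\Big(\|h(0)\|_{L^1_2}+\int_0^T\|\mathcal R\|_{L^1_2}\,dt\Big)\exp\Big(C\int_0^Tm_{2+\gamma}[f+g]\,dt\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{tame}, $\partial_th\in L^1((0,T),L^1_2)$. So $t\mapsto h(t,v)$ is absolutely continuous for almost every $v$. Consequently $\|h\|_{L^1_2}$ is absolutely continuous, with derivative $\int\psi\,\partial_th\,dv$, where $\psi=\jp v^2\sgn h$. We use \eqref{weak} and the identity
\[
f^{\otimes n}-g^{\otimes n}=\sum_jh(v_j)\prod_{i<j}f(v_i)\prod_{i>j}g(v_i).
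\]
Since $h\psi=|h|\jp v^2$, conservation of energy gives
\[
h(v_j)\,\Delta\psi\le|h(v_j)|\Big(E-\jp{v_j}^2+\sum_{i\ne j}\jp{v_i}^2\Big)=2|h(v_j)|\sum_{i\ne j}\jp{v_i}^2 .
\]
Moreover $\rho^\gamma\le\jp{v_j}^2\max_{i\ne j}\jp{v_i}^\gamma$, so $\rho^\gamma\sum_{i\ne j}\jp{v_i}^2\le2\jp{v_j}^2\sum_{i\ne j}\jp{v_i}^{2+\gamma}$. By \eqref{kernel},
\[
\frac d{dt}\|h\|_{L^1_2}\le C\,m_{2+\gamma}[f+g]\,\|h\|_{L^1_2}+\|\mathcal R\|_{L^1_2},
\]
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twp}]
By \eqref{gain} with $q=2+\varepsilon$ and $\tau=0$, every solution with datum $f_0$ lies in $L^1((0,T),L^1_{2+\gamma})$. Lemma \ref{stab} then gives uniqueness, and Proposition \ref{finite} gives the regularity. It remains to construct a solution.

\noindent\textbf{The truncated equation.} Let $f_0^R=f_0\one_{\{\jp v\le R\}}$, with $R$ so large that its mass is at least $m_0/2$. Let $Q^R$ be the operator with kernels
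\[
B_n^R=B_n\one_{\{\max\{\rho,\rho'\}\le R\}} .
\]
These satisfy \eqref{kernel}, so \eqref{weak} and \eqref{lip} hold for $Q^R$. Let $S\subset L^1$ be the closed convex set of nonnegative functions that vanish for $\jp v>R$ and have the same mass as $f_0^R$. On $S$ the map $Q^R$ is Lipschitz. For $g\in S$, the function $Q^R[g]$ has integral zero, vanishes for $\jp v>R$, and satisfies $Q^R[g]\ge-\Lambda g$ with $\Lambda=CR^\gamma$. Hence $\mathcal P[g]=g+\Lambda^{-1}Q^R[g]$ is a Lipschitz map of $S$ into itself. By convexity, the map
\[
g\mapsto e^{-\Lambda t}f_0^R+\int_0^t\Lambda e^{-\Lambda(t-\tau)}\,\mathcal P[g(\tau)]\,d\tau
\]
sends $C([0,T],S)$ into itself. As in Picard's theorem, a high iterate of it is a contraction. Its fixed point $f^R$ solves $\partial_tf^R=Q^R[f^R]$ with $f^R(0)=f_0^R$, and conserves mass and energy.

\noindent\textbf{Uniform bounds.} The collisions \eqref{kept} satisfy $\rho'\le\rho$, so the truncation removes none of them when $\rho\le R$. Since also $B_n^R\le B_n$, Proposition \ref{main} holds for $Q^R$ on $S$, with constants independent of $R$. The proof of \eqref{gain} therefore applies to $f^R$ and gives
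\begin{equation}\label{unif}
\int_0^Tm_{2+\varepsilon+\gamma}[f^R]\,dt\le c_{2+\varepsilon}^{-1}\,e^{C_{2+\varepsilon}T}\,m_{2+\varepsilon}[f_0]=:A .
\end{equation}
By \eqref{rho}, the collisions removed by the truncation have $\rho>R/\sqrt3$. Arguing as for \eqref{lip}, we obtain
\begin{equation}\label{err}
\int_0^T\|Q^R[f^R]-Q[f^R]\|_{L^1_2}\,dt\le C\sum_{n=2,3}\int_0^T\!\!\int_{\rho>R/\sqrt3}\rho^{2+\gamma}(f^R)^{\otimes n}\,dV\,dt\le C_\varepsilon AR^{-\varepsilon}.
\end{equation}

\noindent\textbf{Passage to the limit.} We have $f_0^R\to f_0$ in $L^1_2$. By Lemma \ref{stab}, \eqref{unif} and \eqref{err}, the family $f^R$ is Cauchy in $C([0,T],L^1_2)$ as $R\to\infty$. Its limit $f$ is nonnegative, and $f\in L^1((0,T),L^1_{2+\gamma})$ by \eqref{unif} and Fatou's lemma. Since $\gamma\le2$, the map $Q:L^1_2\to L^1$ is Lipschitz on bounded sets. Together with \eqref{err}, this allows us to pass to the limit in $f^R(t)=f_0^R+\int_0^tQ^R[f^R]\,d\tau$ in $L^1$. Thus $f$ is a solution.
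\end{proof}

\end{document}
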